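\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathscr{A}}
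\newcommand{\sF}{\mathscr{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Ordinary families and Mazur's growth number conjecture]{On ordinary families of modular forms and Mazur's growth number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field in which an odd prime $p$ splits. We prove that all but finitely many of the abelian varieties attached to the weight $2$ points of a Hida family without complex multiplication have finitely generated Mordell--Weil group over every $\Z_p$-extension of $K$ other than the anticyclotomic one. No hypothesis is made on ranks, signs, $p$-adic heights or residual representations. The main tool is a rigidity property of local Iwasawa cohomology at the non-ordinary primes of the Hecke field.
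\end{abstract}

\subjclass[2020]{11R23, 11G10, 11F33}
\keywords{Hida families, Mordell--Weil groups, $\Z_p$-extensions, growth numbers}

\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field. Mazur's growth number conjecture \cite[\S18]{Maz}, formulated for rational elliptic curves with good ordinary reduction at $p$, predicts that among the uncountably many $\Z_p$-extensions of $K$ only the anticyclotomic one, $K^\ac$, can carry a Mordell--Weil group of infinite rank. The same question arises for every modular abelian variety. Two extensions are well understood. Over the cyclotomic extension $K^\cyc$ the rank is finite, by Kato \cite{Kato} and Rohrlich \cite{Roh}. Over $K^\ac$ it is governed by Heegner points, after Vatsal \cite{Vat} and Cornut \cite{Cor}. The anticyclotomic theory was extended to Hida families in \cite{How} and to towers of Shimura curves in \cite{LV}; the $p$-adic $L$-function of Longo--Magrone--Walchek \cite{LMW} is designed for the study of these families over $K$.

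For the remaining extensions, the cyclotomic result implies that an ordinary elliptic curve has infinite rank over at most finitely many of them, and the problem is to show that there are none. This has been done under additional hypotheses in \cite{KMS, GHKL, KL, Lim}. For instance, Kundu--Lei \cite{KL} treat rank one assuming that the $p$-adic height of the Heegner point is non-zero, and they point out that the available methods for curves without complex multiplication need Selmer corank at most one over $K$. An analytic approach for elliptic curves is proposed in the preprints \cite{VO}; the later papers just cited regard the conjecture as open, and we do not use \cite{VO}.

In this paper we prove the predicted finiteness for all but finitely many members of a Hida family. Let $p$ be an odd prime which splits in $K$ and let $N\geq1$ be prime to $p$. Let $\I$ be a branch of a Hida family of tame level $N$ without complex multiplication, and for a specialization $f$ of $\I$ of weight $2$ let $A_f$ be the associated abelian variety. Our main result, Theorem \ref{main}, says that \emph{for all but finitely many such $f$, and for every Dirichlet character $\varepsilon$ of $p$-power conductor,}
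\[A_{f\otimes\varepsilon}(K_\infty)\ \text{\emph{is finitely generated for every $\Z_p$-extension}}\ K_\infty\neq K^\ac\ \text{\emph{of}}\ K.\]
It also controls the $\Z_p^2$-extension $\widetilde K$ of $K$: \emph{if $f^\dagger=f\otimes\varepsilon$ has trivial character and $p$ does not divide the class number of $K$, then}
\[A_{f^\dagger}(\widetilde K)\big/A_{f^\dagger}(K^\ac)\ \text{\emph{has finite rank}}.\]
There is no condition on the rank over $K$, on root numbers, on the residual representation or on the splitting of the primes dividing $N$. In particular the theorem covers the non-CM quaternionic families of \cite{LV, LMW}. For one fixed $\Z_p$-extension we obtain a similar statement without assuming ordinarity (Corollary \ref{fixed}).

The first step of the proof is to leave the ordinary prime. Mordell--Weil ranks do not depend on a prime of the Hecke field, and by a theorem of Hida \cite{Hida11, Hida12} all but finitely many $f$ are non-ordinary at some other prime above $p$. We work at such a prime. Suppose that the rank is unbounded in $K_\infty$. Then global cohomology is the graph of an isomorphism between the local Iwasawa cohomology groups at the two primes of $K$ above $p$, and this isomorphism respects the Bloch--Kato lines at infinitely many characters. We show that there is only one such isomorphism up to a scalar (Proposition \ref{rigidity}). If $f$ has level $Np^m$ with $m$ large and $K_\infty\neq K^\cyc,K^\ac$, a computation with Gauss sums shows that it degenerates at $p^{m-1}$ characters at least. On the other hand, since deformation rings are noetherian, global cohomology degenerates at a number of characters that is bounded independently of $f$. This gives a contradiction for each fixed $K_\infty$. The Hida family is used again at the end, together with a theorem of Monsky \cite{Mon}, to reduce to finitely many $K_\infty$.

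Several ingredients come from earlier work. The regulator of \S\ref{sec-reg} is a variant of those of Perrin-Riou \cite{PR} and Loeffler--Zerbes \cite{LZ}, built on results of Berger--Breuil \cite{BB}. Division by the logarithm is used as in \cite{Pol, LLZ}, and the linear case of Lemma \ref{transc} is a form of the vanishing of universal norms (\emph{cf.} \cite{Be05}). Proposition \ref{log} follows the method of Burungale--Skinner--Wan \cite{BSW}; it allows us to avoid the weak Leopoldt conjecture for $K_\infty$.

We do not determine the finite set of excluded forms, so the conjecture for a given elliptic curve is not settled here. Also, our results concern Mordell--Weil groups. They bound Selmer coranks only when the relevant Tate--Shafarevich groups are finite.

Embeddings of $\Qbar$ into $\C$ and $\Qbar_p$ are fixed, with $\val(p)=1$ and $|p|=p^{-1}$. We write $p\cO_K=\p_1\p_2$, and $\chi^c$ for the conjugate of a character $\chi$ of $G_K$ under $\Gal(K/\Q)$. Characters of $G_{\Q_p}$ are viewed as characters of $\Q_p^\times$, with $p$ corresponding to a geometric Frobenius and $t\in\Z_p^\times$ acting on $\mu_{p^\infty}$ as the $t$-th power. \emph{Almost all} means all but finitely many.

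\section{Modular abelian varieties}
This section contains the facts on Mordell--Weil groups and Hecke fields which allow us to work at a non-ordinary prime.

\subsection{Multiplicities of characters}
Let $f$ be a newform of weight $2$ without complex multiplication, with character $\omega_f$ and Hecke field $F_f\subseteq\Qbar$. The field $F_f$ acts on $A_f$ up to isogeny. Put
\[V_f=V_p(A_f)\otimes_{F_f\otimes\Q_p}\Qbar_p.\]
Then $\det V_f=\omega_f\chi_\cyc$ and $V_f^*(1)\simeq V_{\bar f}$, where $\bar f$ is the complex conjugate of $f$. For a finite order character $\chi\colon G_K\rightarrow\Qbar^\times$ define
\[r(f,\chi)=\dim_{\Qbar}\bigl((A_f(\Qbar)\otimes\Q)\otimes_{F_f}\Qbar(\chi)\bigr)^{G_K}.\]
By transport of structure,
\begin{equation}\label{conj}
r(f^\sigma,\sigma\circ\chi)=r(f,\chi)\qquad\text{for all }\sigma\in G_\Q.
\end{equation}
For $L/K$ finite abelian it follows that $\rank A_f(L)=[F_f:\Q]\sum_\chi r(f,\chi)$, the sum being over the characters of $\Gal(L/K)$.

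If $M$ is a number field containing $F_f$ and the values of $\chi$, the twist $B_\chi=A_f\otimes_{F_f}M(\chi)$ is an abelian variety over $K$, up to isogeny, of dimension $[M:\Q]$. It satisfies
\[V_p(B_\chi)\otimes_{M\otimes\Q_p}\Qbar_p=V_f\otimes\chi,\qquad \dim_M\bigl(B_\chi(K)\otimes\Q\bigr)=r(f,\chi).\]
By Faltings' isogeny theorem, $r(f\otimes\varepsilon,\chi)=r(f,\varepsilon\chi)$ for every Dirichlet character $\varepsilon$.

\begin{lemma}\label{fg}
Let $L/K$ be an abelian extension such that $r(f,\chi)=0$ for almost all finite order characters $\chi$ of $\Gal(L/K)$. Then $A_f(L)$ is finitely generated.
\end{lemma}
\begin{proof}
The rank of $A_f(L)$ is attained over a finite subextension $L_0$. As $A_f$ has no factor of CM type, the torsion subgroup of $A_f(L)$ has finite order $t$ by \cite{Zar}. For $P\in A_f(L)$ and $\sigma\in\Gal(L/L_0)$ the point $\sigma P-P$ is torsion. Hence $tA_f(L)\subseteq A_f(L_0)$.
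\end{proof}

\begin{theorem}[Kato, Rohrlich]\label{KR}
For almost all finite order characters $\chi$ of $\Gal(K(\mu_{p^\infty})/K)$ the Bloch--Kato Selmer group $H^1_f(K,V_f\otimes\chi)$ is zero, and so $r(f,\chi)=0$.
\end{theorem}
\begin{proof}[References for the proof]
Apply \cite[Theorem 14.2]{Kato} and \cite{Roh} to $f$ and to its twist by the quadratic character of $K$.
\end{proof}

\subsection{Logarithms of rational points}
For $\chi$ of finite order the space $H^1_f(K_{\p_i},V_f\otimes\chi)$ is a line.

\begin{proposition}\label{log}
If $r(f,\chi)>0$, then $H^1_f(K,V_f\otimes\chi)\rightarrow H^1_f(K_{\p_i},V_f\otimes\chi)$ is surjective for $i=1,2$.
\end{proposition}
\begin{proof}
Let $P\in B_\chi(K)$ have infinite order, and extend scalars to $\Qbar$ through the embedding of $K$ which induces $\p_i$. The $p$-adic logarithm identifies $H^1_f(K_{\p_i},V_f\otimes\chi)$ with $(\Lie B_\chi/W)\otimes_{\Qbar}\Qbar_p$, where $\Lie B_\chi/W$ is the largest quotient on which $M$ acts through its inclusion in $\Qbar$. Thus $W$ is an $M$-stable hyperplane defined over $\Qbar$.

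Suppose that the class of $P$ maps to zero, so that $0\neq\log P\in W\otimes\Qbar_p$. The $p$-adic analytic subgroup theorem \cite[Theorem 2.2]{FP} then provides a non-zero abelian subvariety $C$ of $B_\chi$ over $\Qbar$ with $\Lie C\subseteq W$. Replacing $C$ by the sum of its images under $M$, we may assume that it is $M$-stable. Since $C\neq B_\chi$, its first rational homology is a line over $M$. Its Tate module therefore gives a line in $V_f$ which is stable under an open subgroup of $G_\Q$. This is impossible for a form without complex multiplication \cite[\S4]{Rib}.
\end{proof}

\subsection{Non-ordinary conjugates}
\begin{definition}
Let $\sF$ be the set of newforms $f$ of weight $2$ without complex multiplication which have level $Np^m$ for some $m=m(f)\geq2$ and whose character has conductor divisible by $p^m$. Call $f\in\sF$ \emph{ordinary} if $\val(a_p(f))=0$, and \emph{of fractional slope} if $0<\val(a_p(f))<1$.
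\end{definition}

The set $\sF$ is stable under $G_\Q$, and $a_p(f)a_p(\bar f)=p$ for $f\in\sF$. Up to finitely many forms, its ordinary members are the weight $2$ specializations of the non-CM primitive branches of tame level $N$. There are finitely many such branches. The following result is essentially contained in \cite{Hida12}.

\begin{proposition}[Hida]\label{hida}
Almost all $f\in\sF$ have a Galois conjugate of fractional slope.
\end{proposition}
\begin{proof}
By the control theorem \cite{Hida86, Wiles}, the number of ordinary forms in $\sF$ with a given character is at most a constant $d$. Suppose that no conjugate of $f$ has fractional slope. For each $\sigma$, one of $f^\sigma$ and its complex conjugate is then ordinary, so $[F_f:\Q(\omega_f)]\leq2d$. Hence
\[[F_f(\mu_{p^\infty}):\Q(\mu_{p^\infty})]\leq 2dN.\]
If this happened for infinitely many $f$, the same bound would hold at infinitely many weight $2$ points of one non-CM branch. But by the horizontal theorem of \cite{Hida11}, these degrees are unbounded on every infinite set of arithmetic points of fixed weight of such a branch.
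\end{proof}

\section{Local Iwasawa cohomology}\label{sec-local}
Here we study the variation of the Bloch--Kato line of a non-ordinary representation of $G_{\Q_p}$ in a one-parameter family of twists. The coefficient field $E$ is a sufficiently large finite extension of $\Q_p$, with valuation ring $\cO$.

\subsection{Functions on the unit disc}
Put $\Lambda=\cO[[T]][1/p]$ and let $Q$ be its fraction field. Let $\sA$ be the ring of analytic functions over $E$ on the disc $|T|<1$, and $\mathscr M$ its fraction field. We use the coordinate $\xi=1+T$. The letter $\zeta$ always denotes a point of $\mu_{p^\infty}$, and a subscript $\xi$ or $\zeta$ denotes specialization at that point. A non-zero element of $Q$ has finitely many zeros and poles.

Let $\|\cdot\|_n$ be the supremum norm on $|T|\leq p^{-1/p^n}$. For $\lambda\geq0$ let $\sA_\lambda$ be the Banach space of $g\in\sA$ with $\sup_np^{-\lambda n}\|g\|_n<\infty$. Thus $\sA_0=\Lambda$. For $t\in\Z_p^\times$ the operator $([t]g)(\xi)=g(\xi^t)$ preserves each $\sA_\lambda$.

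\begin{lemma}\label{divlog}
Let $g\in\sA_\lambda$ vanish to order at least $j$ at almost all $\zeta$. If $\lambda=j$ then $g\in Q\cdot(\log\xi)^j$. If $\lambda<j$ then $g=0$.
\end{lemma}
\begin{proof}
For some non-zero polynomial $P$ the function $Pg/(\log\xi)^j$ lies in $\sA$. The norms are multiplicative and non-decreasing in $n$, and $\|\log\xi\|_n\asymp p^n$. So this function has norms $O(p^{(\lambda-j)n})$, and both claims follow.
\end{proof}

\subsection{Gauss sums}
Fix an isomorphism $\e\colon\Q_p/\Z_p\rightarrow\mu_{p^\infty}$, and normalize the logarithm on $\Q_p^\times$ by $\log p=0$. A \emph{parameter} of a finite order character $\theta$ of $\Z_p^\times$ is an element $c\in\Q_p$ such that $\theta(y)=\e(c\log y)$ on $1+p\Z_p$. It is unique modulo $p^{-1}\Z_p$. For $n\geq2$, the conductor of $\theta$ is $p^n$ if and only if $|c|=p^n$, and then we put
\[\tau(\theta)=\sum_{t\in(\Z/p^n\Z)^\times}\theta(t)\e(t/p^n).\]
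For $y\in p\Z_p$ define
\[G(y)=\sum_{j\geq1}\frac{(y/2)^{2j}}{2j(2j+1)}.\]
Since $\val(2j(2j+1))<2j-2$ for $j\geq2$, we have
\begin{equation}\label{Gdiff}
|G(y)-G(y')|=|(y^2-y'^2)/24|\qquad(y,y'\in p\Z_p).
\end{equation}

\begin{lemma}\label{gauss}
Let $\nu$ have conductor $p^m$ with $m\geq3$ and parameter $h$. Let $\theta$ have conductor $p^n$ with $n>m$ and parameter $c-h/2$. Then
\[\tau(\theta)/\tau(\theta\nu)=\nu(-p^nc)^{-1}\,\e\bigl(hG(h/c)\bigr).\]
\end{lemma}
\begin{proof}
We use the classical stationary phase evaluation. Let $\theta'$ have conductor $p^n$ and parameter $c'$, and put $k=\lfloor n/2\rfloor\geq2$. The substitution $t=-p^nc'y$ gives
\[\tau(\theta')=\theta'(-p^nc')\sum_y\theta'(y)\e(-c'y).\]
The sum over a coset $y(1+p^{n-k}\Z_p)$ vanishes unless $y\equiv1\pmod{p^k}$. For such $y$ we have $c'(\log y-y)\equiv-c'-c'(y-1)^2/2\pmod{\Z_p}$, because $3k-1\geq n$. Moreover $c'(y-1)^2\in p^{-1}\Z_p$. Therefore
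\[\tau(\theta')=\theta'(t_0)\,\mathfrak g\,\e(c'\log c'-c'),\]
where $t_0$ is the Teichm\"uller representative of $-p^nc'$, and both $t_0$ and $\mathfrak g\neq0$ depend only on the coset $c'(1+p\Z_p)$. Apply this to $\theta$ and $\theta\nu$, whose parameters $c\mp h/2$ both lie in $c(1+p\Z_p)$. The function $c'\log c'-c'$ increases by $h\log c-hG(h/c)$ from $c-h/2$ to $c+h/2$. Since $\nu(t_0)\e(h\log c)=\nu(-p^nc)$, the formula follows.
\end{proof}

\subsection{Representations of fractional slope}\label{sec-V}
Write $F_n=\Q_p(\mu_{p^n})$ and $\zeta_n=\e(p^{-n})$, and let $\sigma_t\in\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$ correspond to $t\in\Z_p^\times$. In the rest of Section \ref{sec-local}, $V$ is the restriction to $G_{\Q_p}$ of an $E$-form of $V_f$, where $f\in\sF$ has fractional slope and $m=m(f)\geq3$. We assume that $\mu_{p^m}\subseteq E$. Let $\nu$ be the $p$-part of $\omega_f$ and $h$ a parameter of $\nu$, so that $|h|=p^m$. Put $\nu_1=1$ and $\nu_2=\nu$.

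By local-global compatibility \cite{Saito}, $V$ is crystalline over $F_m$, and its Dieudonn\'e module is $\mathbf D=Ee_1\oplus Ee_2$ with
\[\varphi e_i=\alpha_i^{-1}e_i,\qquad\sigma_te_i=\nu_i(t)e_i,\qquad\lambda_i:=\val(\alpha_i)\in(0,1),\qquad\lambda_1+\lambda_2=1.\]
As the slopes are not integers, $V$ is absolutely irreducible. The Hodge filtration jumps at $-1$ and $0$. The line $\Fil^0D_{\mathrm{dR}}(V)$ is spanned by a vector $x_1e_1+x_2e_2$ with $x_i\in E\otimes F_m$. The $x_i$ are eigenvectors for the $\sigma_t$, and they are non-zero by weak admissibility. Define a character $\varrho\colon\Q_p^\times\rightarrow E^\times$ by
\[\varrho(p)=\alpha_2/\alpha_1,\qquad\varrho|_{\Z_p^\times}=\nu^{-1}.\]

Let $V^\circ$ be a stable lattice and $D$ its \'etale $(\varphi,\Gamma)$-module, in the variable $\pi$. Let $\cR$ be the Robba ring. The subring $\cR^+$ of functions on the open disc is identified with the distributions on $\Z_p$ by $w=\int(1+\pi)^y\,d\mu_w(y)$. For $z=w_1e_1+w_2e_2\in\cR\otimes\mathbf D$ and $n$ large put
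\[\partial_n(z)=\sum_i\alpha_i^n\,w_i(\zeta_n-1)\,e_i\in F_n\otimes\mathbf D.\]
If $w_1,w_2\in\cR^+$ this makes sense for all $n$. We use three known facts.
\begin{enumerate}
\item[(a)] The module $D_\rig=D^\dagger_\rig(V)$ consists of the $z\in\cR\otimes\mathbf D$ with $\partial_n(z)\in\Fil^0$ for $n\gg0$ \cite{Be08}. Its twists compute the Galois cohomology of the twists of $V$ \cite{Liu}.
\item[(b)] Let $D^\sharp$ be the set of terms of bounded $\psi$-compatible sequences in $D$. It is a finitely generated $\cO[[\pi]]$-module contained in $D_\rig$. The coordinates $w_i$ of its elements lie in $\cR^+$ and have order $\lambda_i$. This comes from the theory of Wach modules in \cite[\S2.3 and \S3]{BB}. By finite generation, $w_i(D^\sharp)$ is a \emph{bounded} set of distributions of order $\lambda_i$.
\item[(c)] Let $V_u$ be the twist of $V$ by the unramified character $p\mapsto u$. The cyclotomic Iwasawa cohomology $H^1_{\mathrm{Iw}}(\Q_p,V_u^\circ)$ is $D^{\psi=u}$, compatibly in families \cite[\S II.1]{CC}, \cite{Dee}. If $z\in D^{\psi=u}$ has image $z_{(n)}$ in $H^1(F_n,V_u)$, then
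\begin{equation}\label{recip}
\exp^*(z_{(n)})=(pu)^{-n}\partial_n(z)
\end{equation}
for $n\gg0$ (\cite[Th\'eor\`eme IV.2.1]{CC}, \cite[Theorem II.6]{Be03}).
\end{enumerate}
In fact \eqref{recip} holds for every $n\geq m$. Indeed $z\in D^\sharp$, and both sides are compatible with traces, because $\mathrm{Tr}_{F_{n+1}/F_n}w(\zeta_{n+1}-1)=p(\psi w)(\zeta_n-1)$ for $w\in\cR^+$ and $n\geq1$.

\subsection{The regulator}\label{sec-reg}
A \emph{local family} is a character $\boldsymbol\chi=\eta\cdot(1+T)^\phi$ of $G_{\Q_p}$, where $\eta$ has finite order and $\phi\colon G_{\Q_p}\rightarrow\Z_p$ is a continuous homomorphism. Write $\chi_\xi$ for its specializations and $\theta_\xi$ for the restriction of $\chi_\xi$ to $\Z_p^\times$. Define $a\in p^{-1}\Z_p$ and choose $b\in\Q_p$ by the conditions
\begin{equation}\label{ab}
\phi|_{\Z_p^\times}=a\log,\qquad b-h/2\ \text{is a parameter of}\ \eta|_{\Z_p^\times}.
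\end{equation}
Then $\theta_{\e(x)}$ has parameter $ax+b-h/2$. The family is \emph{ramified} if $a\neq0$. Put
\[\cH=H^1\bigl(\Q_p,V^\circ\otimes\cO[[T]](\boldsymbol\chi)\bigr)[1/p],\qquad\cH_Q=\cH\otimes_\Lambda Q.\]
All twists of $V$ have trivial $H^0$ and $H^2$. So $\cH$ is free of rank $2$ over $\Lambda$, with fibres $\cH_\xi=H^1(\Q_p,V\otimes\chi_\xi)$. For each $\zeta$ we have the line
\[\ell(\zeta)=H^1_f(\Q_p,V\otimes\chi_\zeta)\subseteq\cH_\zeta.\]
It is the kernel of $\exp^*$, because $H^1_f=H^1_g$ when the slopes are not integers.

\begin{proposition}\label{reg}
If $a\neq0$, there is a $\Lambda$-linear map $\cL\colon\cH\rightarrow\sA_{\lambda_1}\oplus\sA_{\lambda_2}$ with non-zero determinant and the following property. Whenever $\zeta=\e(x)$ and $c=ax+b$ satisfies $|c|>p^m$, the kernel of $\cL_\zeta$ is $\ell(\zeta)$ and its image is spanned by
\begin{equation}\label{image}
\bigl(1,\ \varrho(c/a)\,\e(hG(h/c))\bigr).
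\end{equation}
If $a=0$, there is a $\Lambda$-linear form on $\cH$ whose kernel at each $\zeta$ is $\ell(\zeta)$.
\end{proposition}
\begin{proof}
\emph{Construction.} Put $u=\boldsymbol\chi(p)\in\cO[[T]]^\times$. Let $\gamma$ be a topological generator of $\Z_p^\times$ and put $\nabla=\boldsymbol\chi(\gamma)\sigma_\gamma-1$. The second Iwasawa cohomology group of the family is killed by a power of $p$, since $V^*(1)$ has no invariants over $\Q_p^{\mathrm{ab}}$. Hence (c) gives
\[\cH=\bigl(D[[T]]^{\psi=u}/\nabla\bigr)[1/p].\]
Let $z=\sum_jz_jT^j$ satisfy $\psi z=uz$. The coefficients of $T^j$ in the sequence $(u^{-n}z)_n$ form a bounded $\psi$-compatible sequence, so $z_j\in D^\sharp$. Define
\[\cL_i(z)(\xi)=\sum_j(\xi-1)^j\int_{\Z_p^\times}(\theta_\xi\nu_i)^{-1}\,d\mu_{w_i(z_j)}.\]
By (b) the integrals form a bounded sequence in $\sA_{\lambda_i}$, so $\cL_i(z)\in\sA_{\lambda_i}$. We have $\cL_i(\sigma_tz)=\boldsymbol\chi(t)^{-1}\cL_i(z)$. Thus $\cL=(\cL_1,\cL_2)$ factors through $\cH$.

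\emph{Interpolation.} Specialize at $\zeta$, keeping the notation $z$, $u$, $w_i$, and write $\theta=\theta_\zeta$. Let $n\geq m$ be such that $\theta$ is defined modulo $p^n$, and apply $\sum_{t\bmod p^n}\theta(t)\sigma_t$ to \eqref{recip}. The left side becomes the dual exponential of the class of $z$ in $\cH_\zeta$. It equals $y(x_1e_1+x_2e_2)$, where $y\in E(\zeta)\otimes F_n$ lies in an eigenspace for the $\sigma_t$, and $y=0$ exactly when the class lies in $\ell(\zeta)$. Comparing coordinates,
\begin{equation}\label{coord}
yx_i=(pu)^{-n}\alpha_i^n\sum_{t\in(\Z/p^n\Z)^\times}\theta\nu_i(t)\,w_i(\zeta_n^t-1).
\end{equation}
Non-zero eigenvectors are units of $E(\zeta)\otimes F_n$. We may therefore read \eqref{coord} in $\Qbar_p$, through multiplication, without changing which of $x_i$ and $y$ vanish.

If $a=0$ then $\theta$ and $n$ do not depend on $\zeta$. For $E\supseteq F_n$, the sum in \eqref{coord} with $i=1$ is then, by (b), the specialization of a $\Lambda$-linear form on $\cH$. This proves the last assertion.

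If $a\neq0$ and $|c|=p^n>p^m$, both characters $\theta\nu_i$ have conductor $p^n$. The sum in \eqref{coord} is then $\tau(\theta\nu_i)\cL_i(z)(\zeta)$. So $\cL_\zeta$ has kernel $\ell(\zeta)$, and by Lemma \ref{gauss} its image has slope
\[\frac{x_2}{x_1}\Bigl(\frac{\alpha_1}{\alpha_2}\Bigr)^n\frac{\tau(\theta)}{\tau(\theta\nu)}=\frac{x_2}{x_1}\,\nu(-1)\,\varrho(c)\,\e(hG(h/c)).\]
Multiplying $\cL_2$ by a constant in $E^\times$ gives \eqref{image}.

\emph{Determinant.} We show that $\cL_\xi$ is injective when $\xi\in E$ is not a root of unity. Specialize at $\xi$, and let $z\in D^{\psi=u}$ satisfy $\cL_\xi(z)=0$. We have $\psi w_i=q_iw_i$ with $q_i=u/\alpha_i$. As $q_i\notin p^{\Z}$, the operator $1-q_i\varphi$ is bijective on $\cR^+$. Hence restriction to $\Z_p^\times$ is an isomorphism from $(\cR^+)^{\psi=q_i}$ onto the distributions on $\Z_p^\times$. Such a distribution kills $(\theta_\xi\nu_i)^{-1}$ if and only if it is divisible by $\theta_\xi\nu_i(\gamma)\sigma_\gamma-1$. It follows that $z=\nabla z'$ with $z'\in(\cR^+\otimes\mathbf D)^{\psi=u}$.

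On $(F_n\otimes\mathbf D)/\Fil^0$ the operator $\sigma_\gamma$ has finite order, while $\theta_\xi(\gamma)$ is not a root of unity. So $\nabla$ is injective there, and $\partial_n(z')\in\Fil^0$ for $n\gg0$. By (a) we get $z'\in D_\rig^{\psi=u}$, and the class of $z$ in $\cH_\xi$ is zero.
\end{proof}

\subsection{Rigidity}
For $\zeta=\e(x)$ with $|x|\geq p^m$ put $\varrho(\zeta)=\varrho(x)$. For almost all $\zeta$ the vector \eqref{image} is simply $(1,\varrho(\zeta))$, which does not depend on the local family. Accordingly, let $\mathcal W\subseteq\mathscr M^2$ be the $Q$-span of
\begin{equation}\label{W}
\bigl\{(g_1,g_2)\in\sA_{\lambda_1}\oplus\sA_{\lambda_2}:\ g_2(\zeta)=\varrho(\zeta)g_1(\zeta)\ \text{for almost all}\ \zeta\bigr\}.
\end{equation}
It is stable under $[t]$ for $t\in1+p^m\Z_p$.

\begin{lemma}\label{indep}
For every ramified local family, $\cL$ induces an isomorphism $\cH_Q\simeq\mathcal W$.
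\end{lemma}
\begin{proof}
The map is injective and lands in $\mathcal W$. The determinant of two elements of \eqref{W} lies in $\sA_1$ and vanishes at almost all $\zeta$, so it belongs to $Q\cdot\log\xi$ by Lemma \ref{divlog}. Since $\det\cL\neq0$, surjectivity follows from Cramer's rule.
\end{proof}

\begin{lemma}\label{transc}
For a ramified local family, no non-zero linear or quadratic form on $\cH_Q$ vanishes on $\ell(\zeta)$ for infinitely many $\zeta$.
\end{lemma}
\begin{proof}
Choose a basis of $\cH$ and view $\cL$ as a matrix. Suppose that such a form exists, and let $\Phi$ be one of least degree. It is irreducible over $Q$. The infinite set $Z$ of $\zeta$ with $\Phi_\zeta(\ell(\zeta))=0$ is stable under $\Gal(\Qbar_p/E)$. So it is stable under $\zeta\mapsto\zeta^t$ for $t$ in an open subgroup $U_0$ of $1+p^m\Z_p$.

Let $t\in U_0$. By Lemma \ref{indep} we have $[t]\cL=\cL\,C_t$ with $C_t\in\GL_2(Q)$. Taking kernels gives $\ell(\zeta)=C_t(\zeta)\ell(\zeta^t)$ for almost all $\zeta$. Hence $([t]\Phi)\circ C_t^{-1}$ vanishes on $\ell(\zeta)$ for almost all $\zeta\in Z$. Its resultant with $\Phi$ is an element of $Q$ with infinitely many zeros, so it is zero, and the two forms are proportional. Equivalently, $[t](\Phi\circ\cL^{-1})$ is proportional to $\Phi\circ\cL^{-1}$. The ratios of the coefficients of $\Phi\circ\cL^{-1}$ are thus $U_0$-invariant elements of $\mathscr M$. They are constant, as one sees by expanding in powers of $\log\xi$ at $\xi=1$. Therefore
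\[\Phi=k\cdot(\Phi_0\circ\cL)\]
with $k\in\mathscr M^\times$ and $\Phi_0$ a non-zero form with coefficients in $E$.

Suppose that $\Phi$ is quadratic. On the roots of unity of any given large order, $\varrho$ takes at least three values. So $\Phi_0(1,\varrho(\zeta))\neq0$ for infinitely many $\zeta$. For almost all of these, $\Phi_0\circ\cL_\zeta$ is a form of rank one and $\Phi_\zeta$ is defined and non-zero; then $k$ is a unit at $\zeta$ and $\Phi_\zeta$ has rank one. The discriminant of $\Phi$ has infinitely many zeros, so it vanishes. This contradicts irreducibility.

Suppose that $\Phi$ is linear. Choose $z\neq0$ in $\cH$ with $\Phi(z)=0$ and put $(g_1,g_2)=\cL(z)\neq0$. If one $g_i$ is zero, the other vanishes at almost all $\zeta$. As $\lambda_1,\lambda_2<1$, it is zero by Lemma \ref{divlog}, which is absurd. So $g_2=qg_1$ for some $q\in E^\times$. Then $g=g_1$ is a non-zero element of $\sA_{1/2}$ which vanishes at almost all $\zeta$ with $\varrho(\zeta)\neq q$. Choose $t\in\Z_p^\times$ such that $1$, $\varrho(t)$, $\varrho(t)^2$ are distinct. The function $g\cdot[t]g\cdot[t^2]g\in\sA_{3/2}$ vanishes to order at least $2$ at almost all $\zeta$. This again contradicts Lemma \ref{divlog}.
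\end{proof}

Now consider two ramified local families, and index the objects attached to them by $i=1,2$. Their regulators are written $\cL^{(1)}$ and $\cL^{(2)}$.

\begin{proposition}\label{rigidity}
Let $S\colon\cH_{1,Q}\rightarrow\cH_{2,Q}$ be an isomorphism such that $S_\zeta\ell_1(\zeta)=\ell_2(\zeta)$ for infinitely many $\zeta$. Then $\cL^{(2)}\circ S=k\,\cL^{(1)}$ for some $k\in Q^\times$. Moreover, if $S$ and $S^{-1}$ have no pole at $\zeta=\e(x)$, and $c_i=a_ix+b_i$ satisfies $|c_i|>p^m$ for $i=1,2$, then
\begin{equation}\label{key}
\varrho(c_1/a_1)\,\e(hG(h/c_1))=\varrho(c_2/a_2)\,\e(hG(h/c_2)).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{indep}, $S'=(\cL^{(1)})^{-1}\cL^{(2)}S$ is an automorphism of $\cH_{1,Q}$. It preserves $\ell_1(\zeta)$ for infinitely many $\zeta$. By Lemma \ref{transc} the quadratic form $z\mapsto z\wedge S'z$ is zero, so $S'$ is a scalar $k$.

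At a point $\zeta$ as in the statement, $\cL^{(1)}_\zeta$ and $\cL^{(2)}_\zeta S_\zeta$ are both non-zero. So $k$ is a unit at $\zeta$, and $\cL^{(1)}_\zeta$ and $\cL^{(2)}_\zeta$ have the same image. Now use \eqref{image}.
\end{proof}

\begin{remark}
Identity \eqref{key} is automatic for $|x|$ large. We shall use it for characters whose conductor is only slightly larger than $p^m$. Note also that Lemma \ref{transc} fails for ordinary representations, where the ordinary filtration interpolates the lines $\ell(\zeta)$.
\end{remark}

\section{Mordell--Weil groups along a $\Z_p$-extension}
We now combine Section \ref{sec-local} with global duality. Fix a $\Z_p$-extension $K_\infty$ of $K$ and a surjection $\phi\colon G_K\rightarrow\Z_p$ defining it. Let
\[\Xi(K_\infty)=\{\zeta^\phi:\zeta\in\mu_{p^\infty}\}\]
be the group of finite order characters of $\Gal(K_\infty/K)$. Let $a_1,a_2$ be the numbers \eqref{ab} attached to $\phi$ at $\p_1,\p_2$. Since the class group is finite, $\phi$ is determined by $(a_1,a_2)\neq(0,0)$. Conjugation exchanges $a_1$ and $a_2$. So $K_\infty=K^\cyc$ if and only if $a_1=a_2$, and $K_\infty=K^\ac$ if and only if $a_1=-a_2$.

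\subsection{A uniform bound for degeneration}\label{sec-unif}
Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $Np$. Let $f\in\sF$ have fractional slope, with $m(f)\geq3$, and let $V^\circ$ be a $G_\Q$-stable lattice in an $E$-form of $V_f$. Let $\eta$ be a finite order character of $G_K$ of conductor dividing $Np^\infty$. Put
\[\boldsymbol\chi=\eta\cdot(1+T)^\phi,\qquad\mathbb H=H^1\bigl(G_\Sigma,V^\circ\otimes\cO[[T]](\boldsymbol\chi)\bigr)[1/p].\]
All twists of $V_f|_{G_K}$ have trivial $H^0$. Hence $\mathbb H$ is free over $\Lambda$, and $\mathbb H_\xi$ injects into $H^1(G_\Sigma,V_f\otimes\chi_\xi)$ for every $\xi$. Restricting $\boldsymbol\chi$ to $K_{\p_i}=\Q_p$ gives two local families and maps $\loc_i\colon\mathbb H\rightarrow\cH_i$.

\begin{proposition}\label{uniform}
There is a constant $B$, depending only on $N$ and $K_\infty$, with the following property. For all $f$ and $\eta$ as above, and all $\xi$ outside a set of at most $B$ points, we have $\mathbb H_\xi=H^1(G_\Sigma,V_f\otimes\chi_\xi)$, and each $\loc_i$ has the same rank at $\xi$ as over $Q$.
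\end{proposition}
\begin{proof}
The forms of level $Np^m$, with $m$ arbitrary, give finitely many systems of eigenvalues modulo $p$ \cite{AS}, and the characters $\eta$ have finitely many reductions. So we may fix the semisimplified reduction $\bar\rho$ of $V_f|_{G_\Sigma}\otimes\eta$. Let $R$ be the universal lifting ring of $\bar\rho$, which is complete, local and noetherian. After enlarging $E$ we may choose a $G_\Sigma$-stable lattice with semisimple reduction; this does not affect the statement. Then $V_f\otimes\eta$ comes from a local homomorphism $\jmath\colon R\rightarrow\cO$.

Let $\mathbb T$ be the universal lift, tensored with $R[[T]]$ and twisted by $(1+T)^\phi$. Consider the complexes
\[C_0=\RG(G_\Sigma,\mathbb T),\qquad C_i=\Cone\bigl(C_0\rightarrow\RG(K_{\p_i},\mathbb T)\bigr)[-1]\quad(i=1,2).\]
They are represented by bounded complexes of finite free $R[[T]]$-modules and commute with base change \cite[Chapters 3 and 4]{Nek}. At the point $(\jmath,\xi)$, their first cohomology groups are $H^1(G_\Sigma,V_f\otimes\chi_\xi)$ and the kernels of its two localization maps.

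Let $g=\sum_jg_jT^j$ be one of the finitely many minors of the differentials of these complexes. The ideal of $R$ generated by all the $g_j$ is generated by $g_0,\dots,g_{n(g)}$ for some $n(g)$. So the largest of the numbers $|\jmath(g_j)|$ is attained at some $j\leq n(g)$. By Weierstrass preparation, $\jmath(g)$ is either zero or has at most $n(g)$ zeros. Away from the zeros of the non-zero $\jmath(g)$, all the cohomology groups have their generic dimensions. Thus $B=\sum_gn(g)$ has the required property.
\end{proof}

\subsection{A congruence}
The next lemma analyses the identity \eqref{key}.

\begin{lemma}\label{cong}
Let $h,s,\beta\in\Q_p$ with $|h|=p^m$, $m\geq3$ and $|s|\geq1$. Put $M=\max(|h|,|\beta|)$ and, for $|c|>M$,
\[P(c)=-\log\Bigl(1+\frac\beta c\Bigr)+G\Bigl(\frac h{s(c+\beta)}\Bigr)-G\Bigl(\frac hc\Bigr).\]
Suppose that for $j=1,2$ there is $c\in\Q_p$ with $|c|=p^jM$ and $hP(c)\in\Z_p$. Then $|s^{-2}-1|\leq p^{4-m}$. If $s=\pm1$, then $|\beta|\leq p$.
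\end{lemma}
\begin{proof}
Put $\delta=(s^{-2}-1)/24$. Write $P=P_1+P_2$ with $P_2(c)=G(h/sc)-G(h/c)$. By \eqref{Gdiff} we have $|P_2(c)|=|\delta h^2/c^2|$, and
\[\Bigl|G\Bigl(\frac h{s(c+\beta)}\Bigr)-G\Bigl(\frac h{sc}\Bigr)\Bigr|\leq p^{-2}\,|24|^{-1}\Bigl|\frac\beta c\Bigr|\leq p^{-1}\Bigl|\frac\beta c\Bigr|.\]
Hence $|P_1(c)|=|\beta/c|$. If $\delta\neq0$, the numbers $|P_1(c)|$ and $|P_2(c)|$ are equal for at most one value of $|c|$. So for one of the two given values of $c$,
\[|h\beta/c|\leq1\qquad\text{and}\qquad|\delta h^3/c^2|\leq1.\]
If $\delta=0$, these inequalities hold for both values.

The first inequality gives $|\beta|\leq p^{2-m}M<M$, so $M=p^m$. The second then gives $|s^{-2}-1|\leq|\delta|\leq p^{4-m}$. If $\delta=0$, the first inequality for $|c|=p^{m+1}$ gives $|\beta|\leq p$.
\end{proof}

\subsection{Cosets of characters}
\begin{definition}
A coset $\eta\,\Xi(K_\infty)$ is \emph{special} for $f$ in either of the following cases:
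\begin{itemize}
\item $K_\infty=K^\cyc$ and $\eta/\eta^c$ is at most tamely ramified above $p$;
\item $K_\infty=K^\ac$ and $\eta\eta^c\omega_f$ is at most tamely ramified above $p$.
\end{itemize}
\end{definition}

These conditions do not depend on the representative $\eta$.

\begin{theorem}\label{coset}
For almost all $f\in\sF$ the following holds. If $\eta$ is any finite order character of conductor dividing $Np^\infty$, and $r(f,\chi)>0$ for infinitely many $\chi\in\eta\,\Xi(K_\infty)$, then this coset is special for $f$.
\end{theorem}
\begin{proof}
Both the hypothesis and the conclusion are invariant under $(f,\eta)\mapsto(f^\sigma,\sigma\circ\eta)$, by \eqref{conj}. By Proposition \ref{hida} we may therefore assume that $f$ has fractional slope. We may also assume that $m=m(f)$ exceeds any bound depending only on $N$ and $K_\infty$. We use the notation of \S\ref{sec-unif}, number the primes so that $a_1\neq0$, and let $Z$ be the infinite set of $\zeta$ with $r(f,\chi_\zeta)>0$.

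\emph{Step 1: global cohomology is a graph.} Let $\cK\subseteq\cH_{1,Q}\oplus\cH_{2,Q}$ be the image of $\mathbb H\otimes Q$. For almost all $\zeta$, its specialization $\cK_\zeta$ is the image of $H^1(G_\Sigma,V_f\otimes\chi_\zeta)$. By Proposition \ref{log}, the first projection of $\cK_\zeta$ contains $\ell_1(\zeta)$ for almost all $\zeta\in Z$. By the linear case of Lemma \ref{transc}, $\cK$ surjects onto $\cH_{1,Q}$.

The dual family is attached to $\bar f$, $\eta^{-1}$ and $-\phi$. The form $\bar f$ has fractional slope, and $r(\bar f,\chi_\zeta^{-1})=r(f,\chi_\zeta)$. So the corresponding space $\cK'$ also surjects onto its first factor. At primes not dividing $p$, the local $H^1$ of the rational $p$-adic Tate module of an abelian variety vanishes. Hence, by Poitou--Tate duality, $\cK_\zeta$ and $\cK'_\zeta$ are exact annihilators of each other for almost all $\zeta$. Their dimensions add up to $4$, so both are $2$, and both spaces are graphs over the first factor.

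Thus $\cK$ is the graph of a map $S\colon\cH_{1,Q}\rightarrow\cH_{2,Q}$. If $y$ annihilates the image of $S_\zeta$, then $(0,y)\in\cK'_\zeta$, and so $y=0$. Therefore $S$ is an isomorphism. By Proposition \ref{log} again,
\[S_\zeta\ell_1(\zeta)=\ell_2(\zeta)\qquad\text{for almost all }\zeta\in Z.\]
If $a_2=0$, composing $S$ with the linear form of Proposition \ref{reg} contradicts Lemma \ref{transc}. So both local families are ramified, and Proposition \ref{rigidity} applies to $S$.

\emph{Step 2: the graph has few poles.} The maps $\loc_1$ and $\loc_2$ have rank $2$ over $Q$, and $\loc_2=S\circ\loc_1$. By Proposition \ref{uniform} and Nakayama's lemma, both are surjective over the local ring of any point outside a set of at most $B$ points. At such a point neither $S$ nor $S^{-1}$ has a pole.

\emph{Step 3: comparison of Gauss sums.} Exchanging the primes if necessary, assume that $s=a_2/a_1$ satisfies $|s|\geq1$. Put $\beta=b_2/s-b_1$ and $M=\max(|h|,|\beta|)$. Write $c=c_1=a_1x+b_1$, so that $c_2=s(c+\beta)$. If $|c|>M$, then $|c_1|,|c_2|>p^m$ and
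\[\varrho(c_2/a_2)/\varrho(c_1/a_1)=\varrho(1+\beta/c)=\e\bigl(-h\log(1+\beta/c)\bigr).\]
So \eqref{key} says precisely that $hP(c)\in\Z_p$.

Since $|a_1|\leq p$, for each $j=1,2$ there are at least $p^{m-1}$ classes $x\in\Q_p/\Z_p$ with $|c|=p^jM$. Assume that $p^{m-1}>B$. By Step 2 and Proposition \ref{rigidity}, \eqref{key} holds for at least one of these classes, for each $j$. Lemma \ref{cong} now gives $|s^{-2}-1|\leq p^{4-m}$.

As $s$ depends only on $K_\infty$, for $m$ large this forces $s=\pm1$, and then $\beta\in p^{-1}\Z_p$. If $s=1$, then $K_\infty=K^\cyc$ and $-\beta=b_1-b_2$ is a parameter of $\eta/\eta^c$ at $\p_1$. If $s=-1$, then $K_\infty=K^\ac$ and $-\beta=b_1+b_2$ is a parameter of $\eta\eta^c\omega_f$ at $\p_1$. In both cases the character is at most tamely ramified at $\p_1$, hence also at $\p_2$, and the coset is special.
\end{proof}

\begin{corollary}\label{fixed}
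Fix $K_\infty\neq K^\cyc,K^\ac$. For almost all $f\in\sF$, ordinary or not, $A_f(LK_\infty)$ is finitely generated for every finite abelian extension $L/K$ of conductor dividing $Np^\infty$.
\end{corollary}
\begin{proof}
The finite order characters of $\Gal(LK_\infty/K)$ form finitely many cosets of $\Xi(K_\infty)$, and none of them is special. Apply Theorem \ref{coset} and Lemma \ref{fg}.
\end{proof}

\section{Hida families}
The set of forms excluded in Theorem \ref{coset} depends on $K_\infty$. For ordinary forms we remove this dependence by means of the big Galois representation. Put $\Gamma_K=\Gal(\widetilde K/K)\simeq\Z_p^2$, so that $\Gal(\widetilde K(\mu_p)/K)=(\Z/p\Z)^\times\times\Gamma_K$. Let $\mathcal X(f)$ be the set of finite order characters $\chi$ of this group with $r(f,\chi)>0$.

\subsection{Big Galois representations}\label{sec-big}
We recall what we need from \cite{Hida86, Wiles}. Let $U=1+p\Z_p$, and let $\I$ be a non-CM primitive branch of tame level $N$. It is a normal domain, finite over $\Z_p[[U]]$. We normalize this structure so that finite order characters of $U$ correspond to weight $2$. Above a non-trivial finite order character $\kappa$ of $U$, the algebra $\I$ is \'etale, and its points form a finite set $\I(\kappa)$ of ordinary forms in $\sF$. Every ordinary form in $\sF$ arises in this way.

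The representation of $G_\Q$ over the fraction field of $\I$ has an unramified quotient of rank one at $p$. Let $\mathbf T$ be a reflexive stable $\I$-lattice, and let $\mathbf T^-$ be the reflexive hull of its image in this quotient. Both are free over $\Z_p[[U]]$. At $\kappa$, the map $\mathbf T\rightarrow\mathbf T^-$ specializes to the direct sum over $f\in\I(\kappa)$ of the unramified quotients $V_f\rightarrow V_f^-$.

Let $V_f^+$ be the kernel of $V_f\rightarrow V_f^-$, and let $\chi$ have finite order. Since $a_p(f)$ has complex absolute value $\sqrt p$, the local characters $V_f^\pm\otimes\chi$ are neither trivial nor cyclotomic. So $H^1(K_{\p_i},V_f^+\otimes\chi)$ is a line, equal to its finite part, and it injects into $H^1(K_{\p_i},V_f\otimes\chi)$. Hence
\begin{equation}\label{green}
H^1_f(K_{\p_i},V_f\otimes\chi)=\ker\bigl(H^1(K_{\p_i},V_f\otimes\chi)\rightarrow H^1(K_{\p_i},V_f^-\otimes\chi)\bigr).
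\end{equation}

\subsection{Reduction to finitely many extensions}
We use the following form of Monsky's theorem \cite{Mon} (see also \cite{Ser}). If $H\simeq\Z_p^d$ and $0\neq g\in\Z_p[[H]]$, then there is a finite subset of $H\smallsetminus\{1\}$ such that every finite order character of $H$ at which $g$ vanishes is trivial on one of its elements.

\begin{proposition}\label{directions}
There is a finite set $\mathscr K$ of $\Z_p$-extensions of $K$ such that, for almost all ordinary $f\in\sF$, the set $\mathcal X(f)$ is contained in a finite union of cosets $\eta\,\Xi(K_\infty)$ with $K_\infty\in\mathscr K$.
\end{proposition}
\begin{proof}
It is enough to treat one branch $\I$ and the characters $\chi$ with a fixed restriction $\delta$ to $(\Z/p\Z)^\times$. Let $\Omega$ be $\Z_p[[\Gamma_K]]$, with $G_K$ acting by $\delta$ times the tautological character. The complex
\[C=\Cone\Bigl(\RG(G_\Sigma,\mathbf T\widehat\otimes\Omega)\longrightarrow\bigoplus_{i}\RG(K_{\p_i},\mathbf T^-\widehat\otimes\Omega)\Bigr)[-1]\]
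is perfect over $\Z_p[[U\times\Gamma_K]]$ and commutes with base change. Let $(\kappa,\chi)$ be a pair of finite order characters with $\kappa\neq1$. By \S\ref{sec-big}, in particular \eqref{green}, the first cohomology group of the specialization of $C$ at this point is
\[\bigoplus_{f\in\I(\kappa)}H^1_f(K,V_f\otimes\chi).\]
By Theorem \ref{KR} this group is zero for some pair $(\kappa,\chi)$. By semicontinuity, there is a non-zero $g\in\Z_p[[U\times\Gamma_K]]$ which vanishes at $(\kappa,\chi)$ whenever the group is non-zero. This includes all pairs with $\chi\in\mathcal X(f)$ for some $f\in\I(\kappa)$.

Monsky's theorem gives finitely many $(u_j,\gamma_j)\neq(1,1)$ in $U\times\Gamma_K$ such that each of these pairs satisfies $\kappa(u_j)\chi(\gamma_j)=1$ for some $j$. If $\gamma_j=1$, this equation holds for only finitely many $\kappa$, and we discard the corresponding forms. If $\gamma_j\neq1$, let $K_j$ be the unique $\Z_p$-extension fixed by $\gamma_j$. For each $\kappa$, the solutions $\chi$ then form finitely many cosets of $\Xi(K_j)$. We take for $\mathscr K$ the set of all the $K_j$.
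\end{proof}

\subsection{Growth numbers}
We can now prove the result stated in the Introduction. Recall that $p$ is an odd prime, split in $K$ and prime to $N$.

\begin{theorem}\label{main}
For all but finitely many ordinary $f\in\sF$, the following statements hold for every Dirichlet character $\varepsilon$ of $p$-power conductor.
\begin{enumerate}
\item The group $A_{f\otimes\varepsilon}(K_\infty)$ is finitely generated for every $\Z_p$-extension $K_\infty\neq K^\ac$ of $K$.
\item Suppose that $f^\dagger=f\otimes\varepsilon$ has trivial character and that $p$ does not divide the class number of $K$. Then $r(f^\dagger,\chi)=0$ for almost all finite order characters $\chi$ of $\Gamma_K$ outside $\Xi(K^\ac)$. Equivalently, $A_{f^\dagger}(\widetilde K)/A_{f^\dagger}(K^\ac)$ has finite rank.
\end{enumerate}
\end{theorem}
\begin{proof}
Discard the forms excluded by Proposition \ref{directions}, and those excluded by Theorem \ref{coset} for one of the finitely many extensions in $\mathscr K$. For each remaining $f$, the set $\mathcal X(f)$ is contained in the union of a finite set and finitely many special cosets.

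(1) By Lemma \ref{fg}, it is enough to show that $\varepsilon\,\Xi(K_\infty)\cap\mathcal X(f)$ is finite. For $K_\infty=K^\cyc$ this is Theorem \ref{KR}. Otherwise $\Xi(K_\infty)$ has finite intersection with both $\Xi(K^\cyc)$ and $\Xi(K^\ac)$. So $\varepsilon\,\Xi(K_\infty)$ meets each special coset in a finite set.

(2) We have $\varepsilon^2\omega_f=1$. Let $\chi$ be a finite order character of $\Gamma_K$ such that $\varepsilon\chi$ lies in a special coset. Then one of the characters $\chi/\chi^c$ and $\chi\chi^c$ is at most tamely ramified above $p$. It has $p$-power order and is unramified outside $p$, so it is unramified everywhere. By the hypothesis on the class number it is trivial. Thus $\chi$ belongs to $\Xi(K^\cyc)$ or to $\Xi(K^\ac)$. By Theorem \ref{KR}, only finitely many $\chi\in\Xi(K^\cyc)$ have $r(f^\dagger,\chi)>0$.
\end{proof}

\begin{remark}
The anticyclotomic exception cannot be removed. Under the generalized Heegner hypothesis, the twists of $f^\dagger$ by highly ramified characters in $\Xi(K^\ac)$ have root number $-1$, and Heegner points are the source of the growth in $K^\ac$. In the proof of Theorem \ref{coset} this is the case $s=-1$, $\beta=0$, in which \eqref{key} holds identically because $G$ is even.
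\end{remark}

\end{document}
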